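\documentclass[11pt, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red, urlcolor=blue]{hyperref}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fl}{\operatorname{Fix}_{\ell}}
\newcommand{\FL}{\operatorname{Fix}_{L}}

\title[A Short Proof of the Fixed-Copy Classification]
{A Short Proof of the Fixed-Copy Classification for Composition Operators Between Hardy Spaces}
\author{Claude}
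\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shi and Li found all exponents \(r\) for which a bounded composition
operator \(C_\varphi:H^p\to H^q\), \(1\le p,q<\infty\), fixes a copy of
\(\ell^r\) or of \(L^r(0,1)\). We give a short proof of their
classification and of the localization theorem behind it, using only
textbook facts. When \(\varphi\) has positive boundary contact,
composition with an outer function of two-valued modulus shows that
\(C_\varphi\) fixes the same spaces as the inclusion
\(H^p\hookrightarrow H^q\). When the contact is zero, one truncation
argument treats all \(p\) and \(q\) together. The proof also gives the
optimal dependence on the measure of the set in the localization
theorem, and shows that a composition operator on \(H^1\) with positive
boundary contact fixes a copy of \(H^1\).
\end{abstract}
\maketitle

\section{Introduction and main results}
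\label{sec:intro}

Write \(\D\) for the unit disk, \(\T\) for the unit circle, and \(m\)
for arc length on \(\T\) scaled to have mass one. For
\(1\le p<\infty\) we view the Hardy space \(H^p\) as a subspace of
\(L^p(\T)\), with norm \(\|\cdot\|_p\), and use one letter for a
function and its radial boundary values. We put
\(H^p_0=\{f\in H^p:f(0)=0\}\). Scalars are complex. If
\(\varphi:\D\to\D\) is analytic, then \(C_\varphi f=f\circ\varphi\) is
bounded on each \(H^p\) by Littlewood's theorem, and therefore from
\(H^p\) to \(H^q\) whenever \(q\le p\). For this and the other basic
facts about Hardy spaces, see Duren~\cite{Duren}.

An operator \emph{fixes a copy} of a Banach space \(Z\) if it is bounded
below on some subspace isomorphic to \(Z\). It is \emph{strictly
singular} if it fixes no copy of an infinite-dimensional space. For
\(C_\varphi\), these properties depend on the contact set
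\[
        E_\varphi=\{\zeta\in\T:|\varphi(\zeta)|=1\}.
\]
The boundary contact of \(\varphi\) is called positive or zero according
to the value of \(m(E_\varphi)\).

Laitila, Nieminen, Saksman, and Tylli~\cite{LNST} showed that every
noncompact \(C_\varphi\) on \(H^p\) fixes a copy of \(\ell^p\). For
\(p\ne2\) they showed that positive contact is equivalent to fixing a
copy of \(\ell^2\) and, if \(p>1\), to fixing a copy of \(L^p(0,1)\).
Lindstr\"om, Miihkinen, and Nieminen~\cite{LMN} extended the results on
\(\ell^p\) and \(\ell^2\) to weighted composition operators. For
\(q<p\), Goebeler~\cite{Goebeler} had identified zero contact with
compactness of \(C_\varphi:H^p\to H^q\). Building on this work, Shi and
Li~\cite{SL} recently treated all \(p\), \(q\) and all spaces \(\ell^r\)
and \(L^r(0,1)\). Our purpose is to give a simpler proof of their
theorems.

\medskip\noindent\textbf{Fixed-copy exponent sets.}
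As in~\cite{SL}, let \(\Fl(T)\) and \(\FL(T)\) be the sets of
\(r\in[1,\infty)\) for which the operator \(T\) fixes a copy of
\(\ell^r\) and of \(L^r(0,1)\), respectively. Disjointly supported
functions span a copy of \(\ell^r\) in \(L^r(0,1)\), and the Rademacher
functions span a copy of \(\ell^2\). Hence
\begin{equation}
\label{eq:fix}
        r\in\FL(T)\quad\Longrightarrow\quad \{r,2\}\subset\Fl(T).
\end{equation}
Theorems~A, B and~C below are the three main theorems of~\cite{SL},
except that the constant in Theorem~B is improved.

\subsection*{Classification I}
The first theorem concerns distinct exponents.

\begin{theoremA}
Suppose that \(1\le p,q<\infty\), \(p\ne q\), and that
\(C_\varphi:H^p\to H^q\) is bounded, as it always is for \(q<p\). Its
exponent sets are as follows.
\[
\begin{array}{c|c|c}
\textup{Exponents}&\textup{Symbol}&\Fl(C_\varphi)=\FL(C_\varphi)\\
\hline
q<p & m(E_\varphi)=0 & \varnothing\\
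q<p<2 & m(E_\varphi)>0 & (p,2]\\
q<p,\ p\ge2 & m(E_\varphi)>0 & \{2\}\\
p<q & \textup{any} & \varnothing
\end{array}
\]
For \(q<p\), compactness, strict singularity and \(m(E_\varphi)=0\) are
equivalent. For \(p<q\), we have \(m(E_\varphi)=0\) and the operator is
strictly singular.
\end{theoremA}

\subsection*{The localization theorem}
The second theorem places a copy of \(L^r(0,1)\) over a given subset of
the circle.

\begin{theoremB}
For \(1\le p<r\le2\) there is \(c_{p,r}>0\) with the following property.
Each measurable \(E\subset\T\) with \(\delta=m(E)>0\) admits a closed
subspace \(M\subset H^p\), isomorphic to \(L^r(0,1)\), such that
\[
        \|f\|_{L^s(E)}\ge c_{p,r}\,\delta^{1/s-1/p}\|f\|_p,
        \qquad f\in M,\quad 1\le s\le p.
\]
\end{theoremB}

The power of \(\delta\) is optimal, since
\(\|f\|_{L^s(E)}\le\delta^{1/s-1/p}\|f\|_p\) by H\"older's inequality.
The exponents in \cite[Remark~4.11]{SL} are larger: \(1+1/s-2/t\) when
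\(p<t<r<2\), and \(1/2+1/s\) when \(r=2\).

\subsection*{Classification II}
The third theorem concerns equal exponents.

\begin{theoremC}
For \(1\le p<\infty\), the operator \(C_\varphi:H^p\to H^p\) is strictly
singular exactly when it is compact, and its exponent sets are as
follows.
\[
\begin{array}{c|c|c|c}
\textup{Exponent}&\textup{Operator}&\Fl(C_\varphi)&\FL(C_\varphi)\\
\hline
\textup{any} & \textup{compact} & \varnothing & \varnothing\\
p=2 & \textup{noncompact} & \{2\} & \{2\}\\
p\ne2 & \textup{noncompact},\ m(E_\varphi)=0 & \{p\} & \varnothing\\
p=1 & m(E_\varphi)>0 & [1,2] & (1,2]\\
1<p<2 & m(E_\varphi)>0 & [p,2] & [p,2]\\
p>2 & m(E_\varphi)>0 & \{2,p\} & \{2,p\}
\end{array}
\]
\end{theoremC}

The class identities in \cite[Corollary~D]{SL} restate Theorems~A
and~C. We do not revisit the examples given there to separate the
classes.

All the rows with positive contact come from one statement, which
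appears to be new.

\begin{theoremD}
Let \(1\le p,q<\infty\) and \(m(E_\varphi)>0\). Then
\(C_\varphi:H^p\to H^q\) is bounded if and only if \(q\le p\). In that
case it fixes a copy of a Banach space \(Z\) if and only if the
inclusion \(H^p\hookrightarrow H^q\) does. In particular,
\(C_\varphi:H^p\to H^p\) fixes a copy of \(H^p\).
\end{theoremD}

For \(p>1\) the space \(H^p\) is isomorphic to \(L^p(0,1)\), so the last
assertion is the main implication of \cite[Theorem~1.5]{LNST}. For
\(p=1\) it gives a direct analogue of that theorem, of the kind sought
in \cite[Problem~4.3(2)]{LNST}.

\subsection*{Comparison with the earlier proofs}
In~\cite{SL}, Theorem~B is proved by transporting a stable integral to a
symmetric part of \(E\), with a separate lacunary construction for
\(r=2\). The classification there also uses Carleson measure criteria,
Goebeler's theorem, two factorization theorems of Kwapie\'n and
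Pe{\l}czy\'nski~\cite{KwP}, the Kadec--Pe{\l}czy\'nski subspace
theorems~\cite{KaP}, a theorem of Rosenthal~\cite{Rosenthal}, and the
three main theorems of~\cite{LNST}. One of the latter depends in turn on
work of Dosev, Johnson, and Schechtman~\cite{DJS}.

None of these results is assumed here. Apart from basic Hardy space
theory and elementary probability, we quote only the three classical
non-embedding facts in Lemma~\ref{lem:classical}, which are used
in~\cite{SL} as well. Several of our lemmas are known or adapt known
devices. We prove them and indicate their sources where they occur.

\subsection*{Outline of the proofs}
Given \(E\), let \(u\) be outer with modulus \(1\) on \(E\) and a small
constant modulus elsewhere. The mean value property shows that \(u\)
spreads \(m|_E\) almost uniformly over \(\T\). Thus \(C_u\) localizes the
whole of \(H^s_0\) on \(E\), for all \(s\) at once. This gives
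Theorems~B and~D.

If the contact is zero and \(f_n\to0\) in \(\D\), then \(C_\varphi\) sends
suitable bounded truncations of \(f_n\) to a norm-null sequence. The
remainders tend to zero in measure, as do their images, so subsequences
behave like the bases of \(\ell^p\) and \(\ell^q\). Comparing the two
gives all the remaining rows.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} contains the background on subspaces.
Section~\ref{sec:contact} gives a lower estimate for positive contact and
the truncation argument for zero contact. Theorems~B and~D are proved in
Section~\ref{sec:local}, Theorem~A in Section~\ref{sec:off}, and
Theorem~C in Section~\ref{sec:diag}. The symbols \(\lesssim\) and
\(\asymp\) denote one- and two-sided inequalities up to constants that do
not depend on the functions, coefficients or number of summands involved.

\section{Subspaces of Lebesgue and Hardy spaces}
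\label{sec:prelim}

Put
\[
        R_p=(p,2]\quad(1\le p<2),\qquad R_p=\{2\}\quad(2\le p<\infty).
\]

\subsection{Classical facts}

\begin{lemma}
\label{lem:classical}
Let \(1\le p,r<\infty\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \(\ell^p\) embeds isomorphically in \(\ell^r\), then \(r=p\).
\item If \(\ell^r\) embeds isomorphically in \(L^p(\T)\), then
\(r\in R_p\cup\{p\}\).
\item \(L^1(0,1)\) does not embed isomorphically in \(H^1\).
\end{enumerate}
\end{lemma}

For (i) and (ii), see \cite[Corollary~2.1.6 and Theorem~6.4.19]{AK}; the
complex case follows by restricting scalars. Part (iii) holds because
\(H^1\) is a separable dual space; see also \cite[p.~262]{KwP}.

Next comes the usual gliding hump argument, as in~\cite{KaP}.

\begin{lemma}
\label{lem:hump}
Let \(1\le p<\infty\), and let \((g_n)\) be bounded in \(L^p(\T)\). If
\(g_n\to0\) in measure and \(\inf_n\|g_n\|_p>0\), then a subsequence is
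equivalent to the unit vector basis of \(\ell^p\).
\end{lemma}

\begin{proof}
Let \(4\varepsilon=\inf_n\|g_n\|_p\). Inductively, take \(n_k>n_{k-1}\)
so large that \(A_k=\{|g_{n_k}|>\varepsilon2^{-k}\}\) satisfies
\(\|g_{n_j}\mathbf1_{A_k}\|_p\le\varepsilon2^{-k}\) for all \(j<k\). Let
\(d_k\) equal \(g_{n_k}\) on \(A_k\setminus\bigcup_{l>k}A_l\) and zero
elsewhere. Then \(\|g_{n_k}-d_k\|_p\le\varepsilon2^{1-k}\). The \(d_k\)
are disjointly supported and bounded in \(L^p\), with
\(\|d_k\|_p\ge3\varepsilon\), while
\(\sum_k\|g_{n_k}-d_k\|_p\le2\varepsilon\). The triangle inequality
finishes the proof.
\end{proof}

\subsection{Stable variables}

For \(1<r\le2\), a real random variable \(\theta\) is standard
\(r\)-stable if \(\E e^{i\xi\theta}=e^{-|\xi|^r}\). For \(r=2\) it is
Gaussian. For \(r<2\) and \(t>0\), the moment \(\E|\theta|^t\) is finite
exactly when \(t<r\) \cite[Property~1.2.16]{ST}. If the \(\theta_k\) are
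independent copies of \(\theta\) and the \(a_k\) are real, then
\(\sum a_k\theta_k\) is distributed as \((\sum|a_k|^r)^{1/r}\theta\).
Separating real and imaginary parts, we get for finitely many complex
\(a_k\)
\begin{equation}
\label{eq:stable}
        \Bigl(\E\Bigl|\sum a_k\theta_k\Bigr|^t\Bigr)^{1/t}
        \asymp\Bigl(\sum|a_k|^r\Bigr)^{1/r},
\end{equation}
provided that \(1\le t<r\), or that \(r=2\) and \(1\le t<\infty\).

The following construction combines the stable embedding of~\cite{BDK}
with the map of Boas~\cite{Boas}, as in \cite[Proposition~2.1]{KwP}.

\begin{lemma}
\label{lem:copies}
Let \(1\le p<\infty\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \(p>1\), then \(H^p\) contains a copy of \(L^p(0,1)\).
\item If \(r\in R_p\), then \(H^p_0\) contains a copy \(X\) of
\(L^r(0,1)\) on which \(\|\cdot\|_1\) and \(\|\cdot\|_p\) are equivalent.
\end{enumerate}
\end{lemma}

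\begin{proof}
Let \(P_+\) be the Riesz projection. For \(1<t<\infty\) and
\(g\in L^t(\T)\), set
\[
        (Bg)(z)=\sum_{n\ge0}\widehat g(n)z^{2n+2}
                +\sum_{n\ge1}\widehat g(-n)z^{2n-1}.
\]
The even and odd parts of \(Bg\) have moduli equidistributed with
\(|P_+g|\) and \(|g-P_+g|\). The M.~Riesz theorem therefore gives
\(Bg\in H^t_0\). Since passing to the even or odd part is a contraction
in every \(L^s\), we have
\begin{equation}
\label{eq:boas}
        \|Bg\|_t\lesssim\|g\|_t,
        \qquad
        \|g\|_s\le2\|Bg\|_s\quad(1\le s\le t).
\end{equation}
Taking \(s=t=p\) proves (i).

For (ii), Kolmogorov's extension theorem gives real random variables
\(Y_\tau\), indexed by the rationals in \([0,1]\), with independent
increments such that \((\tau-\sigma)^{-1/r}(Y_\tau-Y_\sigma)\) is
standard \(r\)-stable for \(\sigma<\tau\). Every Borel probability
measure on \(\R^{\mathbb N}\) is an image of Lebesgue measure
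\cite[Lemma~3.22]{Kallenberg}, so we may take \((\T,m)\) as the
probability space. Define a linear map on step functions with rational
breakpoints by \(S\mathbf1_{(\sigma,\tau]}=Y_\tau-Y_\sigma\). Fix
\(t>p\), with \(t<r\) if \(r<2\). By \eqref{eq:stable} and
\eqref{eq:boas},
\[
        \|x\|_{L^r}\lesssim\|Sx\|_1\lesssim\|BSx\|_1\le\|BSx\|_p
        \le\|BSx\|_t\lesssim\|Sx\|_t\lesssim\|x\|_{L^r}.
\]
Hence \(BS\) extends to an embedding of \(L^r(0,1)\) in \(H^p_0\), and
its range is the required space.
\end{proof}

Conversely, equivalence of two norms restricts the exponent. The case
\(p<2\) of the next lemma is a small part of
\cite[Theorem~13]{Rosenthal}. We prove it by the familiar argument that
\(\ell^p\) fails to have stable type \(p\); compare~\cite{MP}.

\begin{lemma}
\label{lem:endpoint}
Let \(1\le q<p<\infty\). If \(\|\cdot\|_q\) and \(\|\cdot\|_p\) are
equivalent on a copy of \(\ell^r\) in \(L^p(\T)\), then \(r\in R_p\).
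\end{lemma}

\begin{proof}
By Lemma~\ref{lem:classical}(ii), we need only rule out \(r=p\ne2\). If
\(p>2\), the same lemma shows that \(\ell^p\) does not embed in
\(L^q(\T)\). Let \(p<2\), let \((f_n)\) correspond to the unit vector
basis of \(\ell^p\), and let the \(\theta_n\) be independent standard
\(p\)-stable variables. Fubini's theorem, \eqref{eq:stable} and Jensen's
inequality give
\[
        \E\Bigl(\sum_{n\le N}|\theta_n|^p\Bigr)^{q/p}
        \lesssim\E\Bigl\|\sum_{n\le N}\theta_nf_n\Bigr\|_q^q
        \lesssim\int_\T\Bigl(\sum_{n\le N}|f_n|^p\Bigr)^{q/p}dm
        \lesssim N^{q/p}.
\]
But \(\E|\theta_1|^p=\infty\), so
\(N^{-1}\sum_{n\le N}|\theta_n|^p\to\infty\) almost surely by the law of
large numbers. This contradicts Fatou's lemma.
\end{proof}

\section{Boundary contact and compactness}
\label{sec:contact}

\subsection{Positive boundary contact}

The following estimate is known; see the proof of
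\cite[Theorem~1.5]{LNST} and \cite[Lemmas~3.3 and~5.1]{SL}.

\begin{lemma}
\label{lem:lower}
If \(m(E_\varphi)>0\), there are \(\eta>0\) and a measurable
\(F\subset\T\) with \(m(F)>0\) such that
\[
        \|C_\varphi f\|_s^s\ge\eta\int_F|f|^s\,dm,
        \qquad f\in H^s,\quad 1\le s<\infty.
\]
\end{lemma}

\begin{proof}
Let \(\nu\) be the image of \(m|_{E_\varphi}\) under \(\varphi\). If
\(g\ge0\) is continuous on \(\T\), with harmonic extension \(G\), then
\[
        \int_\T g\,d\nu\le\int_\T G\circ\varphi\,dm=G(\varphi(0))
        \le\frac{1+|\varphi(0)|}{1-|\varphi(0)|}\int_\T g\,dm.
\]
So the nonzero measure \(\nu\) has a density with respect to \(m\), and
this density is at least some \(\eta>0\) on a set \(F\) of positive
measure. The estimate follows for polynomials, and then by density for
all \(f\in H^s\).
\end{proof}

\subsection{Zero boundary contact}

Suppose that \(m(E_\varphi)=0\). Then \(\varphi(\zeta)\in\D\) for almost
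every \(\zeta\in\T\), so
\begin{equation}
\label{eq:ae}
        f_n\to0\text{ pointwise in }\D
        \quad\Longrightarrow\quad
        C_\varphi f_n\to0\text{ a.e.\ on }\T.
\end{equation}
We combine this with truncation by an outer function, a standard device
in the Banach space theory of Hardy spaces; see, for instance,
Bourgain~\cite{Bourgain}.

\begin{lemma}
\label{lem:truncation}
Let \(1\le p,q<\infty\) and \(m(E_\varphi)=0\). If \((f_n)\) is bounded
in \(H^p\) and tends to zero pointwise in \(\D\), there are
\(h_n\in H^p\) such that
\[
        |h_n|\le2|f_n|,\qquad
        h_n\to0\text{ in measure on }\T,\qquad
        \|C_\varphi(f_n-h_n)\|_q\to0.
\]
\end{lemma}

\begin{proof}
For fixed \(K\), we have \(\|\min(K,|C_\varphi f_n|)\|_q\to0\) by
\eqref{eq:ae} and bounded convergence. Choose positive \(K_n\to\infty\)
so slowly that \(\|\min(K_n,|C_\varphi f_n|)\|_q\to0\). Let \(w_n\) be
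the outer function with \(w_n(0)>0\) and \(|w_n|=\min(1,K_n/|f_n|)\) on
\(\T\), and put \(h_n=(1-w_n)f_n\).

Throughout \(\D\) we have \(|w_n|\le1\) and
\(|w_nf_n|\le\min(K_n,|f_n|)\). This gives the first and third
assertions. Moreover,
\[
        \|1-w_n\|_2^2\le2\bigl(1-w_n(0)\bigr)\le-2\log w_n(0)
        =2\int_\T\log^+\frac{|f_n|}{K_n}\,dm
        \le\frac{2\|f_n\|_1}{K_n}\longrightarrow0.
\]
As \((f_n)\) is bounded in \(L^1\), it follows that \(h_n\to0\) in
measure.
\end{proof}

The next proposition settles zero contact for all exponents. Its case
\(p=q\) is known from \cite[Theorem~1.2]{LNST} and
\cite[Theorem~3]{LMN}, and the choice of \(f_n\) in part (ii) is taken
from~\cite{LMN}.

\begin{proposition}
\label{prop:zero}
Let \(1\le p,q<\infty\) and \(m(E_\varphi)=0\), and suppose that
\(C_\varphi:H^p\to H^q\) is bounded.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \(C_\varphi\) is noncompact, then \(p\le q\). If in addition
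\(p=q\), it fixes a copy of \(\ell^p\).
\item If \(C_\varphi\) is bounded below on an infinite-dimensional closed
subspace \(M\), then \(p=q\) and \(M\) contains a copy of \(\ell^p\).
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases there is a bounded sequence \((f_n)\) in \(H^p\) with
\[
        f_n\to0\text{ pointwise in }\D,\qquad
        \inf_n\|C_\varphi f_n\|_q>0.
\]
In (i), start from a bounded sequence whose image has no convergent
subsequence. By Montel's theorem a subsequence converges locally
uniformly to an element of \(H^p\); subtract this limit and discard
finitely many terms. In (ii), take unit vectors \(f_n\in M\) whose first
\(n\) Taylor coefficients vanish, so that \(|f_n(z)|\le|z|^n/(1-|z|)\).

The sequence \((C_\varphi f_n)\) is bounded in \(L^p\) and tends to zero
almost everywhere. If \(q<p\), it would tend to zero in \(L^q\) by
uniform integrability. Hence \(p\le q\).

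Take \((h_n)\) from Lemma~\ref{lem:truncation}. For large \(n\), the
norms \(\|C_\varphi h_n\|_q\) are bounded away from zero, and hence so
are the norms \(\|h_n\|_p\). Each of the sequences \((h_n)\),
\((C_\varphi h_n)\) and \((C_\varphi f_n)\) tends to zero in measure. By
Lemma~\ref{lem:hump}, after passing to a subsequence, the first is
equivalent in \(H^p\) to the basis of \(\ell^p\), and the other two are
equivalent in \(H^q\) to the basis of \(\ell^q\). If \(p=q\), then
\(C_\varphi\) is bounded below on the span of \((h_n)\), which proves
(i).

In (ii), \(C_\varphi\) is an isomorphism on \(M\), so \((f_n)\) itself is
equivalent to the basis of \(\ell^q\). Let the \(\varepsilon_n\) be
independent random signs. Khintchine's inequality and \(|h_n|\le2|f_n|\)
give
\[
\begin{aligned}
        N\asymp\E\Bigl\|\sum_{n\le N}\varepsilon_nh_n\Bigr\|_p^p
        &\asymp\int_\T\Bigl(\sum_{n\le N}|h_n|^2\Bigr)^{p/2}dm\\
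        &\lesssim\int_\T\Bigl(\sum_{n\le N}|f_n|^2\Bigr)^{p/2}dm
        \asymp\E\Bigl\|\sum_{n\le N}\varepsilon_nf_n\Bigr\|_p^p
        \asymp N^{p/q}.
\end{aligned}
\]
Thus \(q\le p\). So \(p=q\), and \((f_n)\) spans a copy of \(\ell^p\) in
\(M\).
\end{proof}

\section{Localized copies on sets of positive measure}
\label{sec:local}

\subsection{An outer function with two-valued modulus}

The function \(u\) below is built from \(\mathbf1_E\) and its conjugate
function, whose distribution was computed by Stein and Weiss~\cite{SW};
we need only a rough estimate. The link between a boundary density
bounded below and closed range of a composition operator goes back to
Cima, Thomson, and Wogen~\cite{CTW}. An outer function of the same type
appears in \cite[Section~4]{SL}, where it shows that restriction to
\(E\) is not bounded below on all of \(H^p\). Here it serves as a symbol.

\begin{lemma}
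\label{lem:outer}
Let \(E\subset\T\) be measurable with \(\delta=m(E)>0\). There is an
analytic map \(u:\D\to\D\) such that, for all \(1\le s<\infty\) and
\(f\in H^s_0\),
\begin{equation}
\label{eq:outer}
        \frac\delta2\,\|f\|_s^s\le\int_E|f\circ u|^s\,dm
        \le\|f\circ u\|_s^s\le2\delta\,\|f\|_s^s.
\end{equation}
\end{lemma}

\begin{proof}
If \(\delta=1\), take \(u(z)=z\). Otherwise put \(a=\delta/(8+\delta)\),
so that \(\sum_{n\ge1}a^n=\delta/8\), and put
\(\rho=a^{1/(1-\delta)}\le a\). Let \(u\) be the outer function with
\(u(0)>0\) and
\[
        |u|=1\ \text{ on }E,\qquad |u|=\rho\ \text{ on }\T\setminus E.
\]
Then \(|u|\le1\) and \(u(0)=\rho^{1-\delta}=a<1\), so \(u\) maps \(\D\)
into \(\D\).

Let \(\mu\) be the image of \(m|_E\) under \(u\). It is a positive
measure on \(\T\) of mass \(\delta\). For \(n\ge1\), the mean value
property of \(u^n\) gives
\[
        |\widehat\mu(\pm n)|=\Bigl|\int_Eu^n\,dm\Bigr|
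        =\Bigl|a^n-\int_{\T\setminus E}u^n\,dm\Bigr|\le2a^n.
\]
Hence \(\sum_{n\ne0}|\widehat\mu(n)|\le\delta/2\), and \(d\mu=w\,dm\)
with \(\delta/2\le w\le3\delta/2\).

Let \(f\) be a polynomial with \(f(0)=0\). Then
\(\int_E|f\circ u|^s\,dm=\int_\T|f|^sw\,dm\). On \(\T\setminus E\) we
have \(|f\circ u|\le\|f\|_1\sum_{n\ge1}\rho^n\le(\delta/8)\|f\|_s\), so
this set contributes at most \((\delta/8)\|f\|_s^s\) to
\(\|f\circ u\|_s^s\). This proves \eqref{eq:outer} for polynomials, and
the general case follows because \(C_u\) is bounded on \(H^s\).
\end{proof}

\subsection{Proofs of Theorems B and D}

\begin{proof}[Proof of Theorem~B]
Take \(X\subset H^p_0\) from Lemma~\ref{lem:copies}(ii), and
\(\kappa=\kappa(p,r)>0\) with \(\|g\|_1\ge\kappa\|g\|_p\) on \(X\). Take
\(u\) from Lemma~\ref{lem:outer} and put \(M=C_u(X)\). By
\eqref{eq:outer} with \(s=p\), this space is closed and isomorphic to
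\(L^r(0,1)\). For \(f=g\circ u\) with \(g\in X\), and \(1\le s\le p\),
\[
        \|f\|_{L^s(E)}\ge(\delta/2)^{1/s}\|g\|_s
        \ge\kappa(\delta/2)^{1/s}\|g\|_p
        \ge\frac\kappa4\,\delta^{1/s-1/p}\|f\|_p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~D]
Take \(F\) from Lemma~\ref{lem:lower}, and take \(u\) from
Lemma~\ref{lem:outer} with \(E=F\). Put \(Vf=C_u(zf)\). The two lemmas
and Littlewood's theorem give, for each \(1\le s<\infty\),
\begin{equation}
\label{eq:V}
        \|C_\varphi Vf\|_s\asymp\|Vf\|_s\asymp\|f\|_s,\qquad f\in H^s.
\end{equation}
If \(C_\varphi:H^p\to H^q\) is bounded, then \eqref{eq:V} yields
\(\|f\|_q\lesssim\|f\|_p\) for polynomials. Hence \(H^p\subset H^q\),
that is, \(q\le p\). The converse is Littlewood's theorem.

Now let \(q\le p\). Since \(\|C_\varphi f\|_q\lesssim\|f\|_q\), the
inclusion is bounded below on every subspace on which \(C_\varphi\) is.
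Conversely, if the inclusion is bounded below on \(M\subset H^p\), then
\[
        \|C_\varphi Vf\|_q\asymp\|f\|_q\asymp\|f\|_p\asymp\|Vf\|_p,
        \qquad f\in M.
\]
So \(C_\varphi\) is bounded below on \(V(M)\), which is isomorphic to
\(M\).
\end{proof}

\section{\texorpdfstring{The case \(p\ne q\)}{The off-diagonal case}}
\label{sec:off}

\begin{proof}[Proof of Theorem~A]
\textit{The case \(q<p\).}
If \(m(E_\varphi)=0\), then \(C_\varphi\) is compact by
Proposition~\ref{prop:zero}(i). It is therefore strictly singular, and
both exponent sets are empty. If \(m(E_\varphi)>0\), then by Theorem~D it
has the same exponent sets as the inclusion \(j:H^p\hookrightarrow H^q\).
Lemma~\ref{lem:copies}(ii), \eqref{eq:fix} and
Lemma~\ref{lem:endpoint} give
\[
        R_p\subset\FL(j)\subset\Fl(j)\subset R_p.
\]
Thus both sets equal \(R_p\). As \(2\in R_p\), the operator \(C_\varphi\)
is then neither strictly singular nor compact.

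\smallskip
\noindent\textit{The case \(p<q\).}
Theorem~D gives \(m(E_\varphi)=0\). By Proposition~\ref{prop:zero}(ii),
\(C_\varphi\) is strictly singular, so both exponent sets are empty.
\end{proof}

\section{The diagonal case}
\label{sec:diag}

\begin{proof}[Proof of Theorem~C]
A compact operator is strictly singular and has empty exponent sets. We
may therefore assume that \(C_\varphi\) is noncompact.

Suppose that \(m(E_\varphi)=0\). By Proposition~\ref{prop:zero}(i),
\(p\in\Fl(C_\varphi)\). If \(r\in\Fl(C_\varphi)\), then \(\ell^r\)
contains a copy of \(\ell^p\) by Proposition~\ref{prop:zero}(ii), so
\(r=p\) by Lemma~\ref{lem:classical}(i). Hence
\(\Fl(C_\varphi)=\{p\}\). By \eqref{eq:fix}, \(\FL(C_\varphi)\) is empty
when \(p\ne2\). When \(p=2\) it equals \(\{2\}\), because \(L^2(0,1)\) is
isomorphic to \(\ell^2\).

Suppose that \(m(E_\varphi)>0\). By Theorem~D, \(C_\varphi\) fixes a copy
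of a space exactly when that space embeds in \(H^p\).
Lemma~\ref{lem:copies}, \eqref{eq:fix} and
Lemma~\ref{lem:classical}(ii) give
\[
        (R_p\cup\{p\})\setminus\{1\}\subset\FL(C_\varphi)
        \subset\Fl(C_\varphi)\subset R_p\cup\{p\}.
\]
This leaves only \(r=p=1\) to be decided. By
Lemma~\ref{lem:classical}(iii), \(1\notin\FL(C_\varphi)\). On the other
hand, the functions \((1-b^2)(1-bz)^{-2}\), \(0<b<1\), have norm one in
\(H^1\) and tend to zero almost everywhere as \(b\to1\). By
Lemma~\ref{lem:hump}, \(H^1\) contains a copy of \(\ell^1\), so
\(1\in\Fl(C_\varphi)\).

This establishes the table. In every noncompact case
\(p\in\Fl(C_\varphi)\), so \(C_\varphi\) is not strictly singular.
\end{proof}

\end{document}
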